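\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\C}{\mathbb C}
\newcommand{\UU}{\mathcal U}
\newcommand{\II}{\mathcal I}
\newcommand{\Aa}{\mathfrak A}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ip}[thm]{Inverse Problem}

\begin{document}

\begin{center}
{\Large\bf Inverse Sturm--Liouville problem on a quantum tree\\[0.2cm]
with arbitrary vertex conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\bf Abstract.} We consider Sturm--Liouville operators with real integrable
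potentials and arbitrary self-adjoint vertex conditions on finite metric trees.
The inverse problem is to find the tree, the potential, and the vertex conditions
from the Weyl matrix at the leaves. We prove that two operators have the same Weyl
matrix if and only if they differ by constant phases and by explicit
transformations, called slides. This yields a necessary and sufficient condition
for uniqueness, with no a priori assumptions on reflection or transmission at the
vertices. In particular, uniqueness holds for all vertex conditions if the degrees
do not exceed three or if the potential is generic. We also show that, in this
generality, no leaf can be omitted from the data, even for a star with three edges.

\section{Introduction}\label{sec:intr}

The purpose of this paper is to settle the uniqueness question in the inverse
Sturm--Liouville problem on a metric tree with arbitrary self-adjoint vertex
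conditions. The data consist of the Weyl matrix, that is, the Dirichlet-to-Neumann
map at the leaves as a function of the spectral parameter. The tree, its edge
lengths, the potential, and the vertex conditions are all unknown.

At a vertex of degree $d$, the self-adjoint conditions form a family with $d^2$
real parameters \cite{KS99,BK13}. Besides the standard continuity and Kirchhoff
conditions, it contains $\delta$- and $\delta'$-couplings, conditions that break
time reversal symmetry, and conditions without back-scattering \cite{HSW07}.

For the standard conditions, the inverse problem on trees was solved by Belishev
\cite{Bel04}, Brown and Weikard \cite{BW05}, Yurko \cite{Yur05}, and Avdonin and
Kurasov \cite{AK08}. The last two papers show that one leaf may be left unobserved.
Yurko's method also applies to certain generalized matching conditions that satisfy
a regularity assumption (see \cite{Yur16}). Unknown vertex conditions on a star
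were recovered by Avdonin, Kurasov, and Nowaczyk \cite{AKN10} and, in the
scale-invariant case, by Cheon, Exner, and Turek \cite{CET11}. The most complete
result known to us is due to Kurasov \cite{Kur11,Kur24}, who recovers the tree, the
potential, and the vertex conditions together. It requires restrictions on the
vertex conditions, which exclude vanishing reflection and transmission
coefficients. Such restrictions are natural when vertices are located by the waves
that return from them. In general, however, a vertex may reflect nothing, two
adjacent edges may exchange no waves directly, and a vertex may scatter as weakly
as the potential. To our knowledge, it has remained open what the Weyl matrix
determines when the restrictions are dropped.

We answer this question completely. Call a vertex \emph{movable} if several of its
edges carry the same potential near it and a unitary mixing of these edges
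decouples the vertex condition in the way described in Definition~\ref{def:mov}.
The mixing can then be shifted along the edges without changing the Weyl matrix. We
call this transformation a \emph{slide} and prove that slides and constant phases
account for all non-uniqueness. Consequently, a quantum tree is determined by its
Weyl matrix if and only if it has no movable vertex. Our data include all the
leaves, and an example shows that this is necessary for general vertex conditions.

As in \cite{Yur05,AK08}, we remove groups of boundary edges one after another.
However, we use no high-energy asymptotics or travel times on the tree. The groups
are found from the rank-one blocks of the Weyl matrix, in the spirit of
Cunningham's split decomposition \cite{Cun82} and Bouchet's isotropic systems
\cite{Bou87}. The discrepancy between two trees with the same data then lies in an
associative algebra of local symmetries of one vertex condition. Similar algebras
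were used by Rains \cite{Rai99} for quantum codes. If the algebra is small, de
Branges' uniqueness theorem shows that there is no discrepancy. Otherwise, the
algebra forces the vertex condition to have one explicit form, and the discrepancy
is a sequence of slides.

Section~\ref{sec:prelim} introduces the operators and the notation.
Section~\ref{sec:cauchy} collects properties of Cauchy data spaces and transfer
matrices. The results and the plan of their proofs are given in
Section~\ref{sec:main}. We locate the splits of a tree in Section~\ref{sec:net},
compare two trees at one vertex in Section~\ref{sec:vertex}, and finish the proofs
of the uniqueness theorems in Section~\ref{sec:whole}. Section~\ref{sec:omit}
contains the example with an unobserved leaf. A lemma on transfer matrices is
proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a finite compact metric tree with a labeled set $B$ of leaves,
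$|B|\ge2$, and let $q\in L_1(G)$ be real-valued. On each edge, consider the equation
\begin{equation}\label{eqv}
-y''+qy=\la y .
\end{equation}
Let $E_v$ be the set of edges at an internal vertex $v$. For $e\in E_v$, put
$Y_e=(y_e(v),\partial y_e(v))^T$, where the derivative is taken along $e$
\emph{towards} $v$. For a leaf $b$, put $Y_b=(y(b),\partial y(b))^T$, where the
derivative is directed \emph{into the tree}. Introduce
$$
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
R=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\UU=\{C\colon C^*JC=J\}=\{e^{i\theta}C\colon \theta\in\mathbb R,\ C\in SL_2(\mathbb R)\}.
$$
The matrix $R$ reverses the direction of the derivative, and $RJR=-J$.

For a finite set $X$, whose elements we call \emph{ports}, let
$V_X=\bigoplus_{x\in X}\C^2$ and
$$
[Y,Z]=\sum_{x\in X}Z_x^*JY_x .
$$
A subspace $\La\subset V_X$ is \emph{Lagrangian} if it equals its orthogonal
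complement for this form. Equivalently, $\dim\La=|X|$ and the form vanishes on
$\La$. It is \emph{irreducible} if it is not a direct sum of subspaces of $V_A$ and
$V_{X\setminus A}$ with $\varnothing\ne A\ne X$.

The self-adjoint conditions at $v$ are exactly the conditions
\begin{equation}\label{vc}
(Y_e)_{e\in E_v}\in\La_v
\end{equation}
with a Lagrangian subspace $\La_v\subset V_{E_v}$ (see \cite{KS99,BK13}). We take
$\La_v$ irreducible, since otherwise $v$ is in fact several vertices and the tree
is disconnected. At a vertex $x$ of degree two, an irreducible condition is a
\emph{point interaction}
\begin{equation}\label{pi}
(y,y')^T(x-0)=C\,(y,y')^T(x+0),\qquad C\in\UU .
\end{equation}
A scalar $C$ only multiplies the solution by a constant phase, and such points are
not counted as vertices. The collection of $G$, $q$, and $\{\La_v\}$ is called a
\emph{quantum tree} and is also denoted by $G$.

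The problem \eqref{eqv}, \eqref{vc} with $y(b)=0$, $b\in B$, is self-adjoint and
has a discrete spectrum. For $\la$ outside this spectrum, the \emph{Weyl matrix}
$M(\la)$ maps $(y(b))_{b\in B}$ to $(\partial y(b))_{b\in B}$ for solutions $y$ of
\eqref{eqv}, \eqref{vc}.

Multiplying $y$ on an internal edge by a unimodular constant changes the vertex
conditions but not $M(\la)$. We therefore call two quantum trees \emph{equivalent}
if there is an isometry between them that preserves the vertices, the labels of the
leaves, and the potential, and that matches the vertex conditions after such
multiplications.

The following conventions are in force below.
\begin{itemize}
\item A tilde marks the objects related to a second tree.
\item A \emph{line} is a one-dimensional subspace of $\C^2$, and $M_2$ is the
algebra of complex $2\times2$ matrices.
\item For $A\subset X$, we regard $V_A$ as a subspace of $V_X$ and write $\pi_A$
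for the coordinate projection onto it. We write $A\cup p$ for $A\cup\{p\}$.
\item A \emph{branch} at a vertex $v$ is the set of leaves reached from $v$ through
one of its edges.
\end{itemize}

\section{Cauchy data spaces}\label{sec:cauchy}

In this section, we study how Lagrangian subspaces are glued and split, and we
describe their local symmetries. We then state the facts about transfer matrices
that we need.

For a Lagrangian subspace $L\subset V_X$ and $A\subset X$, put
$$
L_A=L\cap V_A,\qquad L^A=\pi_AL,\qquad \ka_L(A)=|A|-\dim L_A .
$$
Since $L=L^\perp$, the spaces $L_A$ and $L^A$ are orthogonal complements of each
other in $V_A$. Also, $\dim L^A=|X|-\dim L_{X\setminus A}$. Hence
$$
\ka_L(A)=\ka_L(X\setminus A)\ge0,\qquad \dim L^A/L_A=2\ka_L(A).
$$
Thus $L$ is irreducible if and only if $\ka_L(A)\ge1$ for all nonempty proper
subsets $A$. In that case, if $|X|\ge2$, we have $L_{\{p\}}=0$ and
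$L^{\{p\}}=\C^2$ for every port $p$. The function $\ka_L$ does not change when a
matrix of $\UU$ is applied at a port. If $L$ is the graph of a matrix, then
$\ka_L(A)$ is the rank of the block with columns in $A$ and rows outside $A$.

Let $N\subset V_{X\cup p}$ and $N'\subset V_{X'\cup p'}$ be irreducible Lagrangian
subspaces, where $X$ and $X'$ are nonempty. Their \emph{gluing} is
$$
N*N'=\{(Y,Y')\colon (Y,u)\in N\text{ and }(Y',Ru)\in N'\text{ for some }u\in\C^2\}.
$$

\begin{lem}\label{lem:glue}
Let $L=N*N'$.

(i) $L$ is an irreducible Lagrangian subspace, $L_A=N_A$ for $A\subset X$, and
$L^X=N^X$. The spaces $L$ and $N$ determine $N'$.

(ii) Let $A\subset X$ and $A'\subset X'$ be nonempty proper subsets with
$\ka_L(A\cup A')=1$. Then
$$
\ka_N(A)=\ka_N(X\setminus A)=\ka_{N'}(A')=\ka_{N'}(X'\setminus A')=1 .
$$
Moreover, $F=\pi_pN_{A\cup p}$ and $F'=\pi_{p'}N'_{A'\cup p'}$ are lines, and
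$F=RF'$.
\end{lem}

\begin{proof}
The vector $u$ is determined by $Y$ and also by $Y'$, and every $u\in\C^2$ occurs
in both factors. This gives $\dim L=|X|+|X'|$, the identities $L_A=N_A$ and
$L^X=N^X$, and
$$
N'=\{(Y',Ru)\colon (Y,u)\in N\text{ and }(Y,Y')\in L\text{ for some }Y\}.
$$
The form vanishes on $L$ because $RJR=-J$. If a nonempty proper subset of
$X\cup X'$, or its complement, lies in $X$ or in $X'$, then $\ka_L\ge1$ on it by
the irreducibility of the factors. Every other such subset is of the form
$A\cup A'$ with nonempty proper $A\subset X$ and $A'\subset X'$. The map
$(Y,Y')\mapsto u$ sends $L_{A\cup A'}$ onto $F\cap RF'$ with kernel
$N_A\oplus N'_{A'}$. Therefore
\begin{gather*}
\ka_L(A\cup A')=\ka_N(A)+\ka_{N'}(A')-\dim(F\cap RF'),\\
\dim F=\dim N_{A\cup p}-\dim N_A=1+\ka_N(A)-\ka_N(X\setminus A)\le\ka_N(A),
\end{gather*}
and the same holds for $F'$. Hence
$\ka_L(A\cup A')\ge\max\{\ka_N(A),\ka_{N'}(A')\}\ge1$, so $L$ is irreducible. If
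$\ka_L(A\cup A')=1$, then $\ka_N(A)=\ka_{N'}(A')=1$ and $\dim(F\cap RF')=1$. It
follows that $\dim F=\dim F'=1$, and the formulas for these dimensions give (ii).
\end{proof}

\begin{lem}\label{lem:cut}
Let $\La\subset V_X$ be an irreducible Lagrangian subspace with $\ka_\La(A)=1$.
Then $\La=N*N'$ for some irreducible Lagrangian subspaces $N\subset V_{A\cup p}$
and $N'\subset V_{(X\setminus A)\cup p'}$.
\end{lem}

\begin{proof}
The Hermitian form $i[\cdot,\cdot]$ has signature $(|A|,|A|)$ on $V_A$, so it has
signature $(1,1)$ on $\La^A/\La_A$. Choose a surjection
$\iota\colon\La^A\to\C^2$ with kernel $\La_A$ such that
$[\iota Y,\iota Z]=-[Y,Z]$. Put
$$
N=\{(Y,\iota Y)\colon Y\in\La^A\},\qquad
N'=\{(Y',R\iota Y)\colon (Y,Y')\in\La\}.
$$
The form vanishes on these spaces, their dimensions are $|A|+1$ and
$|X\setminus A|+1$, and $N*N'=\La$. If either were reducible, its summand not
involving the new port would be a summand of $\La$.
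\end{proof}

Let $X=X_+\cup X_-$ with $|X_+|=|X_-|=n$, and let $U$ be a unitary $n\times n$
matrix. Collect the components of $Y\in V_X$ into vectors $y_\pm$ and
$\partial y_\pm$. The conditions
\begin{equation}\label{transp}
y_-=Uy_+,\qquad \partial y_-=-U\partial y_+
\end{equation}
define a Lagrangian subspace, which we call \emph{transparent}. For every
$g\in M_2$, it is invariant under the map
\begin{equation}\label{sym}
Y_x\mapsto gY_x\quad(x\in X_+),\qquad Y_x\mapsto RgR\,Y_x\quad(x\in X_-).
\end{equation}
The next lemma shows that essentially no other condition has so many symmetries.

\begin{lem}\label{lem:alg}
Let $\La\subset V_X$ be an irreducible Lagrangian subspace, and let
$$
\Aa=\Bigl\{\xi=(\xi_x)\in\bigoplus_{x\in X}M_2\colon \xi\La\subset\La\Bigr\}.
$$
Suppose that, for some port $a$, the matrices $\xi_a$, $\xi\in\Aa$, have no common
invariant line. Then suitable matrices of $\UU$, applied at the ports, make $\La$
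transparent and turn $\Aa$ into the set of maps \eqref{sym}.
\end{lem}

\begin{proof}
The set $\Aa$ is an associative algebra with identity. Denote by $\rho_x$ the
homomorphism $\xi\mapsto\xi_x$. By Burnside's theorem, $\rho_a\Aa=M_2$. Let
$\mathfrak J=\ker\rho_a$. For each $x$, the algebra $\rho_x\Aa/\rho_x\mathfrak J$
is a quotient of the simple algebra $M_2$, so its dimension is $4$ or $0$. Let
$X_0\ni a$ be the set of ports where the dimension is $4$. For $x\in X_0$, we have
$\rho_x\mathfrak J=0$. For $x\notin X_0$, there is $\eta^x\in\mathfrak J$ with
$\rho_x\eta^x=I$. Then
$$
\pi_{X_0}=\prod_{x\notin X_0}(1-\eta^x)\in\Aa ,
$$
and irreducibility gives $X_0=X$. Thus $\mathfrak J=0$ and every $\rho_x$ is an
isomorphism onto $M_2$. Automorphisms of $M_2$ are inner, so
$$
\Aa=\{(C_xgC_x^{-1})_{x\in X}\colon g\in M_2\},\qquad C_a=I .
$$

Since $\La=\La^\perp$, the algebra $\Aa$ is closed under the adjoint
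$\xi_x^\dagger=J^{-1}\xi_x^*J$. Hence
$(C_xgC_x^{-1})^\dagger=C_xg^\dagger C_x^{-1}$ for all $g$, so $C_x^\dagger C_x$ is
scalar. This means that $C_x^*JC_x=\varepsilon_xJ$ with a real $\varepsilon_x\ne0$.
Rescale $C_x$ so that $\varepsilon_x=\pm1$, and let
$X_\pm=\{x\colon\varepsilon_x=\pm1\}$. Apply $C_x^{-1}\in\UU$ at $x\in X_+$ and
$(C_xR)^{-1}\in\UU$ at $x\in X_-$. Now $\Aa$ consists of the maps \eqref{sym}.

Taking the matrix units for $g$, we find a subspace $\mathcal W\subset\C^X$ such
that $Y\in\La$ if and only if both $(y_+,y_-)$ and $(\partial y_+,-\partial y_-)$
lie in $\mathcal W$. Then $\dim\mathcal W=|X|/2$. The vanishing of the form on
$\La$ gives $\|w_+\|=\|w_-\|$ for all $w\in\mathcal W$. So $\mathcal W$ projects
injectively to both $\C^{X_\pm}$. Therefore $|X_+|=|X_-|$, and $\mathcal W$ is the
graph of a unitary matrix.
\end{proof}

A \emph{link} is an interval $[0,l]$, $l\ge0$, with a real integrable potential and
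finitely many point interactions \eqref{pi}, which may also sit at the endpoints.
Its \emph{transfer matrix} is defined by
$(y,y')^T(-0)=T(\la)\,(y,y')^T(l+0)$. Thus
\begin{equation}\label{link}
T=C_0\Phi_1C_1\cdots\Phi_mC_m,\qquad m\ge0,\quad C_j\in\UU,
\end{equation}
where the $\Phi_j$ are the transfer matrices of \emph{plain} links, that is, of
intervals of positive length without point interactions. The function $T$ is entire
of order at most $1/2$, its determinant is a nonzero constant, and $T(\la)\in\UU$
for real $\la$. Concatenation of links corresponds to multiplication of transfer
matrices. The reversed link has the transfer matrix $T^r=RT^{-1}R$.

\begin{lem}\label{lem:link}
(i) The function $T$ determines the length of the link, its potential, and its
non-scalar point interactions, each up to a scalar factor.

(ii) If $T(\la)\ell=\tilde T(\la)\tilde\ell$ for two fixed lines $\ell,\tilde\ell$
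and all $\la$ in a real interval, then $\tilde T^{-1}T$ is constant.

(iii) If $T_1T_2=\tilde T_1\tilde T_2$ for four links, then $\tilde T_1^{-1}T_1$ or
its inverse is the transfer matrix of a link.
\end{lem}

The proof is given in the Appendix. In view of (i), we identify links with their
transfer matrices.

\section{Main results and proof strategy}\label{sec:main}

Our subject is the following problem.

\begin{ip}\label{ip:main}
Given $M(\la)$, find the metric tree, the potential $q$, and the vertex conditions
$\{\La_v\}$, up to equivalence.
\end{ip}

We first describe the obstruction to uniqueness.

\begin{defin}\label{def:mov}
An internal vertex $v$ is \emph{movable} if $E_v$ can be partitioned into a set
$\{e_1,\dots,e_n\}$, $n\ge2$, and nonempty sets $D_1,\dots,D_n$ with the following
properties.
\begin{enumerate}
\item[(a)] The potentials on $e_1,\dots,e_n$, as functions of the distance to $v$,
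coincide almost everywhere on some interval $(0,t)$.
\item[(b)] For some unitary matrix $U$, the substitution
$z_i=\sum_jU_{ij}y_{e_j}$ turns $\La_v$ into a direct sum
$\La_1\oplus\dots\oplus\La_n$, where $\La_i$ involves only $z_i$ and the edges of
$D_i$.
\end{enumerate}
\end{defin}

Let $v$ be movable. Take $t$ as in (a), not greater than the length of any $e_j$
and smaller than the length of each $e_j$ that ends at a leaf. The \emph{slide} of
length $t$ is the following transformation.
\begin{enumerate}
\item Replace $v$ by vertices $v_1,\dots,v_n$. The vertex $v_i$ has the condition
$\La_i$. It joins the edges of $D_i$ and a new edge $f_i$ of length $t$, which
carries the common potential from (a) and the function $z_i$.
\item Remove the initial segment of length $t$ from each $e_j$. Join the shortened
edges and the far ends of the $f_i$ at a new vertex $w$. Impose the condition
\eqref{transp} at $w$, with $X_+=\{e_j\}$ and $X_-=\{f_i\}$.
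\item If some $e_j$ has disappeared, merge its other endpoint with $w$ by gluing
the two conditions. If some $\La_i$ is a scalar point interaction, absorb its phase
into $U$ and erase $v_i$.
\end{enumerate}
The new conditions are irreducible, because a decomposition of some $\La_i$ or of
\eqref{transp} would give a decomposition of $\La_v$. So the result is a quantum
tree. By (a), the functions $z_i$ solve \eqref{eqv} on $(0,t)$. Hence the
substitution $z=Uy$ on $(0,t)$ is a bijection between the solutions on the two
trees, and \emph{a slide preserves the Weyl matrix}.

\begin{example}
Take a star with four edges, $q=0$, and an irreducible condition \eqref{transp} at
the center. The lengths $(l_1-t,l_2-t,l_3+t,l_4+t)$ give the same Weyl matrix for
all admissible $t$. We do not claim this example as new: as we recall, one of this
kind is used in \cite{Kur24} to explain the restrictions on vertex conditions. A
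general slide also changes the combinatorial tree.
\end{example}

Our main theorem states that there is no other source of non-uniqueness.

\begin{thm}\label{thm:class}
Two quantum trees have the same Weyl matrix if and only if finite, possibly empty,
sequences of slides transform them into equivalent quantum trees.
\end{thm}

\begin{thm}\label{thm:uniq}
A quantum tree is determined by its Weyl matrix among all quantum trees, up to
equivalence, if and only if it has no movable vertex.
\end{thm}

For $k>0$, the vertex scattering matrix $S_v(k)$ is defined by requiring that the
functions $a_ee^{-ikx}+(S_v(k)a)_e\,e^{ikx}$, $e\in E_v$, satisfy \eqref{vc} for
all $a\in\C^{E_v}$. Here $x$ is the distance to $v$.

\begin{cor}\label{cor:uniq}
The solution of Inverse Problem~\ref{ip:main} is unique if each internal vertex $v$
of $G$ has at least one of the following properties:

(i) the degree of $v$ is at most three;

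(ii) no two edges at $v$ carry the same potential near $v$;

(iii) for some $k>0$, all off-diagonal entries of $S_v(k)$ are nonzero.
\end{cor}

In cases (i) and (ii), the vertex condition is arbitrary. Property (ii) holds at
all vertices for every $q$ outside a countable union of proper closed subspaces of
$L_1(G)$. Property (iii) says nothing about reflection or about the limit
$k\to\infty$, so it covers reflectionless equi-transmitting conditions and
$\delta'$-couplings. No assumption is made about the competing tree.

For the standard conditions, the row and the column of $M(\la)$ at one leaf are
redundant. This fails in general.

\begin{thm}\label{thm:omit}
There are two stars with three edges such that
$M_{ij}(\la)\equiv\tilde M_{ij}(\la)$ for $i,j\in\{1,2\}$, their edge lengths are
$(1,1+\pi,\pi/2)$ and $(1+\pi,1,\pi/2)$, and $q=0$ while $\tilde q\ne0$.
\end{thm}

Theorem~\ref{thm:class} is proved by induction on the number of leaves. We pass to
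networks, in which edges are replaced by links and may have length zero. The data
show which sets $A\subset B$ have $\ka(A)=1$. Such a set is always a union of
branches at one vertex (Lemma~\ref{lem:split}). A minimal one therefore gives a
group of boundary links that meet at one vertex in \emph{both} networks. The ratios
of their transfer matrices belong to the algebra $\Aa$ of that vertex. By
Lemmas~\ref{lem:alg} and~\ref{lem:link}, the ratios are constant or can be removed
by slides (Lemma~\ref{lem:local}). The group is then cut off from both networks.

\section{Networks and their splits}\label{sec:net}

A \emph{network} is a finite tree without vertices of degree two, with an
irreducible Lagrangian subspace at each internal vertex and a link on each edge.
When we work at a vertex, we orient its links towards it. Attaching a link $T$ to a
port then amounts to applying $T(\la)$ at that port. For real $\la$, let
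$L(\la)\subset V_B$ be the space of the Cauchy data $(Y_b)_{b\in B}$ of all
solutions on the network. It is obtained by attaching links and gluing, so it is an
irreducible Lagrangian subspace by Lemma~\ref{lem:glue}.

Call a boundary link \emph{proper} if it has positive length and no non-scalar
interaction at the leaf. A network is proper if all its boundary links are. Each
quantum tree gives a proper network if its vertices of degree two are regarded as
point interactions. Then $L(\la)$ is the graph of $M(\la)$ wherever the latter is
defined.

Conversely, a proper network with $|B|\ge3$ has a \emph{realization} as a quantum
tree. To obtain it, move the scalar interactions along the links to internal
vertices, absorb the interactions at the ends of links into the vertex conditions,
glue the vertices joined by links of length zero, and declare the remaining
interactions to be vertices of degree two. By Lemma~\ref{lem:link}(i), the
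realization is well defined up to equivalence.

We use three operations on networks.
\begin{enumerate}
\item[(O1)] For $C\in\UU$, replace a link $T$ at an internal vertex by $TC$, and
apply $C^{-1}$ to the vertex condition at the corresponding port.
\item[(O2)] Contract an internal link $T=I$ by gluing the conditions at its ends,
or perform the inverse operation.
\item[(O3)] At a vertex with the condition \eqref{transp}, suppose that the links
at all ports $x\in X_+$ have the form $T_x\Phi$, with links $T_x$ and a common
plain link $\Phi$. Replace them by $T_x$, and replace each link $T_x$, $x\in X_-$,
by $T_x\Phi^r$.
\end{enumerate}

\begin{lem}\label{lem:op}
These operations preserve $L(\la)$. If the network is proper before and after the
operation, then, up to equivalence, (O1) and (O2) preserve the realization and (O3)
changes it by a slide.
\end{lem}

\begin{proof}
For (O1) and (O2), both claims follow from the definitions. Operation (O3)
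preserves $L(\la)$ by \eqref{sym} with $g=\Phi^{-1}$. Let $v$ be the vertex of the
realization that contains the transparent vertex. The links at $X_+$ give edges
$e_1,\dots,e_n$ at $v$, where $n\ge2$, whose initial segments are copies of $\Phi$.
Let $\La_i$ be the condition formed by all the vertices and interactions that lie
behind the $i$-th port of $X_-$ at distance zero, and let $D_i$ be the set of edges
leaving this part. The set $D_i$ is nonempty, because boundary links have positive
length. So $v$ is movable, and (O3) is the slide whose length is that of $\Phi$.
\end{proof}

Fix an open interval $\II\subset\mathbb R$. A set $A\subset B$ is a \emph{split} of
a network if $\ka_{L(\la)}(A)=1$ for all $\la\in\II$. If $A$ is the union of the
branches at a set $D$ of ports of a vertex $v$, then Lemma~\ref{lem:glue}(i) and
the symmetry of $\ka$ under complements give
\begin{equation}\label{kk}
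\ka_{L(\la)}(A)=\ka_{\La_v}(D).
\end{equation}
In particular, every branch is a split.

\begin{lem}\label{lem:split}
Suppose that $|B|\ge3$ and that all internal links have positive length. Then every
split is a union of branches at one internal vertex.
\end{lem}

\begin{proof}
We use induction on the number of internal vertices. Let $A$ be a split. Call a set
of leaves \emph{pure} if it lies in $A$ or in $B\setminus A$. Suppose first that
the leaves on at least one side of each edge form a pure set. Orient each edge away
from a pure side, with boundary edges oriented away from their leaves. The oriented
tree has a sink. It is an internal vertex all of whose branches are pure, as
required.

It remains to exclude an edge neither side of which is pure. Such an edge joins two
internal vertices $v$ and $w$. Let $T$ be its link, oriented towards $w$. Removing
it leaves two networks with the leaf sets $X\cup p$ and $X'\cup p'$, where $p$ and
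$p'$ are attached to $v$ and $w$ by identity links. Let $N(\la)$ and $N'(\la)$ be
their Cauchy data spaces, and put $A_1=A\cap X$ and $A_2=A\cap X'$. By
Lemma~\ref{lem:glue}(ii), both $A_1$ and $X\setminus A_1$ are splits of the first
network, and the analogous statement holds for the second. Moreover,
\begin{equation}\label{lines}
F(\la)=RT(\la)F'(\la),\qquad\la\in\II,
\end{equation}
for the lines $F(\la)=\pi_pN(\la)_{A_1\cup p}$ and
$F'(\la)=\pi_{p'}N'(\la)_{A_2\cup p'}$.

We claim that $A_1$ is a union of branches at $v$. By the induction hypothesis,
each of $A_1$ and $X\setminus A_1$ is a union of branches at some vertex, and these
branches do not contain $p$. If this vertex is not $v$, the set lies in one branch
at $v$. So, if the claim fails, $A_1$ is a proper subset of one branch at $v$.
Since $v$ has degree at least three, $X\setminus A_1$ then meets two branches at
$v$. It is therefore a union of branches at $v$, and so is $A_1$. This
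contradiction proves the claim.

Let $D$ be the set of ports of $v$ that lead to $A_1$. A solution with zero Cauchy
data at all leaves of a branch has zero data at the corresponding port of $v$.
Conversely, any data at a port extend to a solution on the part of the network
behind it. Hence $F(\la)=\pi_p(\La_v)_{D\cup p}$, which does not depend on $\la$.
The same holds for $F'$. By \eqref{lines} and Lemma~\ref{lem:link}(ii) with
$\tilde T=I$, the matrix $T$ is constant. By Lemma~\ref{lem:link}(i), the link has
length zero, contrary to the assumption.
\end{proof}

\section{Comparison at a vertex}\label{sec:vertex}

In this section, we compare two networks that have a common group of boundary links.

\begin{lem}\label{lem:local}
Let two networks satisfy $L(\la)=\tilde L(\la)$ for $\la\in\II$, and let
$A\subset B$, $|A|\ge2$. Suppose that, in each network, the links from the leaves
of $A$ end at one vertex, which has exactly one further port $p$. Denote these
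links by $T_a,\tilde T_a$ and the two vertex conditions by
$\La,\tilde\La\subset V_{A\cup p}$. Then operations (O1) and (O3) at these vertices
can achieve
$$
\La=\tilde\La,\qquad T_a=\tilde T_a\quad(a\in A).
$$
A boundary link that is proper in both networks stays proper during these operations.
\end{lem}

\begin{proof}
\emph{Step 1: reduction to a symmetry.} By Lemma~\ref{lem:glue}(i),
$$
L(\la)_A=\Bigl(\bigoplus_{a\in A}T_a(\la)\Bigr)\La_A,\qquad
L(\la)^A=\Bigl(\bigoplus_{a\in A}T_a(\la)\Bigr)\La^A ,
$$
and likewise for the second network. Put $g_a=\tilde T_a^{-1}T_a$ and
$g_A=\bigoplus_{a\in A}g_a$. Then $g_A(\la)$ maps $\La_A$ onto $\tilde\La_A$ and
$\La^A$ onto $\tilde\La^A$ for $\la\in\II$. Since $g_A$ is entire and invertible,
this holds for all $\la\in\C$. Using (O1), we arrange that $g_a(0)=I$ for all
$a\in A$. Then $\La_A=\tilde\La_A$ and $\La^A=\tilde\La^A$.

By irreducibility, $\La=\{(Y,\iota Y)\colon Y\in\La^A\}$, where
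$\iota\colon\La^A\to\C^2$ is a surjection with kernel $\La_A$ and
$[\iota Y,\iota Z]=-[Y,Z]$. The same is true of $\tilde\La$, so
$\tilde\iota=C\iota$ with $C\in\UU$. Operation (O1) at the port $p$ now gives
$\La=\tilde\La$. As $g_A(\la)$ preserves $\La^A$ and $\La_A$, there is a matrix
$g_p(\la)$ with $g_p\iota=\iota g_A$ on $\La^A$. Thus
\begin{equation}\label{inA}
(g_x(\la))_{x\in A\cup p}\in\Aa,\qquad\la\in\C,
\end{equation}
where $\Aa$ is the algebra of $\La$ defined in Lemma~\ref{lem:alg}.

\emph{Step 2: the rigid case.} Suppose that, for each $a\in A$, the matrices
$\xi_a$, $\xi\in\Aa$, have a common invariant line $\ell_a$. Then
$T_a(\la)\ell_a=\tilde T_a(\la)\ell_a$ by \eqref{inA}. By
Lemma~\ref{lem:link}(ii), $g_a$ is constant. Hence $g_a=I$, and we are done.

\emph{Step 3: the transparent case.} Otherwise, Lemma~\ref{lem:alg} applies.
Perform the same operations (O1) in both networks to make $\La=\tilde\La$
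transparent. Relation \eqref{inA} is preserved. So there is a matrix function
$g(\la)$ such that
\begin{equation}\label{gpm}
T_x=\tilde T_x\,g\quad(x\in A\cap X_+),\qquad
T_x=\tilde T_x\,RgR\quad(x\in A\cap X_-).
\end{equation}
The two groups in \eqref{transp} play symmetric roles, so we may assume that
$p\in X_-$. Since $2n=|A|+1\ge3$, we have $n\ge2$. Choose $a\in X_+$ and
$b\in X_-\setminus\{p\}$. By \eqref{gpm},
$$
T_aT_b^r=\tilde T_a\,g\,R\,(Rg^{-1}R\,\tilde T_b^{-1})\,R=\tilde T_a\tilde T_b^r .
$$
By Lemma~\ref{lem:link}(iii), $g$ or $g^{-1}$ is a link. Interchanging the networks
if necessary, assume that $g$ is a link. Then \eqref{gpm} becomes
$$
T_x=\tilde T_x\,g\quad(x\in X_+),\qquad
\tilde T_x=T_x\,g^r\quad(x\in X_-\setminus\{p\}).
$$
Write $g$ in the form \eqref{link} and pass its factors through the vertex of the
first network, starting from the right. A plain factor passes by (O3). A constant
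factor passes by applying (O1) at all ports, which leaves $\La$ unchanged by
\eqref{sym}. At the end, $T_x=\tilde T_x$ for all $x\in A$.

During this process, the link at $x\in X_+$ always has $\tilde T_x$ as a left
factor, and the links at $X_-$ are only multiplied on the right. Operation (O1)
also preserves properness. This proves the last assertion.
\end{proof}

\section{Uniqueness on the whole tree}\label{sec:whole}

\begin{prop}\label{prop:net}
If two networks satisfy $L(\la)=\tilde L(\la)$ for $\la\in\II$, then operations
(O1)--(O3) transform them into the same network. The operations can be chosen so
that a boundary link that is proper in both networks stays proper throughout.
\end{prop}

\begin{proof}
We use induction on $|B|$. For $|B|=2$, each network is a single link, and
$L(\la)=\{(T(\la)Ru,u)\colon u\in\C^2\}$. Hence $T=\tilde T$.

Let $|B|\ge3$. Using (O1) and (O2), contract all internal links of length zero in
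both networks. The two networks have the same splits. The complement of one leaf is
a split, so we can choose a split $A$ that is minimal, with respect to inclusion,
among the splits with at least two elements.

By Lemma~\ref{lem:split}, $A$ is a union of branches at an internal vertex $v$ of
the first network. We may assume that there are at least two of these branches:
if there is only one, replace $v$ by the adjacent vertex in that branch. Each of
them is a split and a proper subset of $A$, so it is a single leaf. Let $D$ be the
corresponding set of ports. By \eqref{kk}, $\ka_{\La_v}(D)=1$. If $v$ has more than
one port outside $D$, divide $v$ into two vertices by Lemma~\ref{lem:cut} and (O2).
Now the links from $A$ end at one vertex with exactly one further port $p$. Do the
same in the second network, with the same set $A$.

By Lemma~\ref{lem:local}, we can make the two vertex conditions equal and the links
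from $A$ equal. Then
$$
L(\la)=N(\la)*L'(\la),\qquad \tilde L(\la)=N(\la)*\tilde L'(\la)
$$
with a common first factor. Here $L'$ and $\tilde L'$ belong to the networks
obtained by deleting this vertex and the links from $A$, with a new leaf at the
port $p$. By Lemma~\ref{lem:glue}(i), $L'(\la)=\tilde L'(\la)$ for $\la\in\II$.
These networks have $|B|-|A|+1<|B|$ leaves, so the induction hypothesis applies.
Each operation on them is also an operation on the full networks, and it does not
affect the deleted part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Slides and equivalences preserve the Weyl matrix. Conversely, let $M=\tilde M$.
Choose an interval $\II$ that contains no Dirichlet eigenvalue of either tree. The
corresponding proper networks satisfy $L=\tilde L$ on $\II$.

If $|B|=2$, then $T=\tilde T$. By Lemma~\ref{lem:link}(i), the lengths and the
potentials agree, and the point interactions agree up to unimodular factors. The
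product of these factors is $1$ because $T=\tilde T$, so the trees are equivalent.

If $|B|\ge3$, Proposition~\ref{prop:net} gives two sequences of proper networks
that end in the same network. By Lemma~\ref{lem:op}, their realizations form the
required sequences of slides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
Suppose that $G$ has a movable vertex. A short slide preserves $M$. Take one leaf
from the branch through $e_1$ and one from the branch through $e_2$. The slide
decreases their distance by $2t$, so the new tree is not equivalent to $G$.

Conversely, suppose that $G$ has no movable vertex and that $\tilde M=M$. No slide
can be applied to $G$. By Theorem~\ref{thm:class}, a sequence of slides transforms
$\tilde G$ into a tree equivalent to $G$. But the result of a slide always has a
movable vertex, namely $w$. Indeed, Definition~\ref{def:mov} holds at $w$ with the
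edges $f_1,\dots,f_n$ and the matrix $U^{-1}$. The $j$-th set of the partition
consists of the shortened edge $e_j$ or, if that edge has disappeared, of the other
edges at its endpoint. Since equivalence preserves movability, the sequence of
slides is empty.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniq}]
A movable vertex has degree at least four and violates (ii). After the substitution
in Definition~\ref{def:mov}(b), its scattering matrix is a direct sum of $n$
blocks. The substitution does not affect the edges of the sets $D_i$. Hence the
entries of $S_v(k)$ between $D_1$ and $D_2$ vanish for all $k$, and (iii) fails as
well. It remains to apply Theorem~\ref{thm:uniq}.
\end{proof}

\section{An unobserved leaf}\label{sec:omit}

In this section, we prove Theorem~\ref{thm:omit}. The construction moves the
unobserved edge along the line formed by the other two. It is an analog of the
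Kuroda identities for transmission lines with stubs (see \cite{Poz12}).

\begin{proof}[Proof of Theorem~\ref{thm:omit}]
Let the first two edges form the interval $[-1,\pi+1]$, divided at the center
$x_0$. Let the third edge be $[0,\pi/2]$, with $0$ at the center. For
$\gamma\in\mathbb R$, impose the irreducible self-adjoint condition
$$
y(x_0+0)=y(x_0-0),\qquad y'(x_0+0)-y'(x_0-0)=y_3(0),\qquad
y_3'(0)=y(x_0)+\gamma y_3(0).
$$
The entries $M_{ij}$, $i,j\le2$, correspond to the condition $y_3(\pi/2)=0$. Let
$z\ne0$ be a solution on the third edge with $z(\pi/2)=0$. For non-real $\la$,
eliminating $y_3$ gives
$$
y'(x_0+0)-y'(x_0-0)=\sigma(\la)y(x_0),\qquad
\sigma=\frac{z(0)}{z'(0)-\gamma z(0)} .
$$
Put $\la=k^2$, $c=\cos k\pi$, and $s=k^{-1}\sin k\pi$.

For the first star, take $x_0=0$, $q=0$, and $\gamma=0$. Then
$\sigma=-k^{-1}\tan(k\pi/2)$.

For the second star, take $x_0=\pi$ and put
$\omega(x)=\sqrt2\tanh\bigl(\sqrt2(x-\pi/2)\bigr)$. Use the potential $-2\omega'$
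on the third edge and $\tilde\gamma=-\omega(0)$. Since $\omega'+\omega^2=2$, the
Darboux transformation gives $z=f'-\omega f$ with $f=\cos k(x-\pi/2)$, and
$z'+\omega z=-(k^2+2)f$. Hence
$$
\tilde\sigma=-\frac{k\tan(k\pi/2)+\tilde\gamma}{k^2+2}.
$$

Let $t_n=1$ for even $n$ and $t_n=n^2/(n^2+2)$ for odd $n$. The functions
\begin{equation}\label{two}
c+\sigma s=c-\frac{1-c}{k^2},\qquad
c-\tilde\sigma s=c+\frac{1-c+\tilde\gamma s}{k^2+2}
\end{equation}
are entire in $\la$, because the last numerator vanishes at $k^2=-2$. At $\la=n^2$,
$n\ge1$, their values are $(-1)^n/t_n$ and $(-1)^nt_n$, respectively.

For a potential $q_*$ on $(0,\pi)$, let $\varphi,\psi$ be the solutions with
$\varphi(0)=\psi'(0)=1$ and $\varphi'(0)=\psi(0)=0$. We use the following theorem
\cite[Chapter~3]{PT87}: for any $t_n>0$ with $\sum n^2\log^2t_n<\infty$, there is a
real $q_*\in L_2(0,\pi)$ with the Dirichlet eigenvalues $n^2$, $n\ge1$, and with
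$\psi'(\pi,n^2)=(-1)^nt_n$. Our sequence satisfies this hypothesis. On the first
two edges of the second star, take the resulting potential $q_*$ on $(0,\pi)$ and
zero elsewhere.

The Dirichlet spectrum gives $\psi(\pi,\la)=s$ and $\int_0^\pi q_*=0$. The
Wronskian gives $\varphi(\pi,n^2)=(-1)^n/t_n$. By \eqref{two}, the functions
$$
\frac{\varphi(\pi,\la)-c-\sigma s}{s},\qquad
\frac{\psi'(\pi,\la)-c+\tilde\sigma s}{s}
$$
are entire. As $q_*$ has mean zero, the standard asymptotics show that
$\varphi(\pi,\la)-c$ and $\psi'(\pi,\la)-c$ are
$o(|k|^{-1}e^{\pi|\operatorname{Im}k|})$. So both entire functions tend to zero
uniformly on the circles $|k|=N+1/2$ as $N\to\infty$, and they vanish identically.
This proves that three of the four entries agree in the identity
$$
\begin{pmatrix}c&s\\-k^2s&c\end{pmatrix}
\begin{pmatrix}1&0\\\sigma&1\end{pmatrix}
=\begin{pmatrix}1&0\\\tilde\sigma&1\end{pmatrix}
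\begin{pmatrix}\varphi(\pi,\la)&\psi(\pi,\la)\\
\varphi'(\pi,\la)&\psi'(\pi,\la)\end{pmatrix}.
$$
The lower left entries also agree, since both determinants equal $1$ and
$s\not\equiv0$. The two sides map the Cauchy data at $x=-0$ to those at $x=\pi+0$
in the two stars. The stars coincide on $[-1,0)$ and $(\pi,\pi+1]$, so they have
the same Cauchy data at the first two leaves.
\end{proof}

By Corollary~\ref{cor:uniq}(i), each of these stars is determined by its full Weyl
matrix.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand\theequation{A.\arabic{equation}}

We prove Lemma~\ref{lem:link} by the standard reduction of a Sturm--Liouville
equation to a canonical system. We use de Branges' uniqueness theorem in the
following form (see \cite{dB68,Win95,Rem18}).

\smallskip

\emph{Let $H(s)$, $s>0$, be a measurable real nonnegative $2\times2$ matrix
function of trace one. Let $W_s(\la)$ solve $\partial_sW=\la WHJ$, $W_0=I$. For
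non-real $\la$ and $\eta\in\mathbb R^2\setminus\{0\}$, the line spanned by
$W_s(\la)\eta$ has a limit as $s\to\infty$ that does not depend on $\eta$. This
limit, as a function of $\la$, determines $H$ almost everywhere.}

\smallskip

The usual spectral parameter is $-\la$. Constant limits are included and
correspond to constant $H$ of rank one.

\begin{proof}[Proof of Lemma~\ref{lem:link}]
Scalar factors affect neither lines nor the function $T(\la)T(0)^{-1}$. We may
therefore assume that all point interactions lie in $SL_2(\mathbb R)$. Let
$T_x(\la)$ be the transfer matrix of the part of the link to the left of $x$.
Between the interactions,
$$
\partial_xT_x=-T_x\begin{pmatrix}0&1\\q-\la&0\end{pmatrix},
$$
and at an interaction $T_x$ is multiplied on the right by its matrix. Let $h(x)$ be
the second column of $T_x(0)$. Between the interactions, we have
\begin{equation}\label{h}
T_x(0)=(-h',\,h),\qquad h''=qh,\qquad\det(h,h')=1 .
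\end{equation}
The function $W=T_x(\la)T_x(0)^{-1}$ is continuous in $x$ and equals $I$ at $x=0$.
It satisfies
$$
\partial_xW=\la W\,T_x(0)\begin{pmatrix}0&0\\1&0\end{pmatrix}T_x(0)^{-1}
=\la W\,hh^TJ .
$$
Introduce the variable $s=\int_0^x|h|^2$, with range $[0,s_0]$. We obtain a
canonical system with $H=hh^T/|h|^2$ and $W_{s_0}(\la)=T(\la)T(0)^{-1}$. Write
$h=|h|(\cos\theta,\sin\theta)^T$. By \eqref{h},
\begin{equation}\label{theta}
d\theta/ds=|h|^{-4}>0
\end{equation}
outside a finite set. In particular, $H$ is not constant on any subinterval of
$(0,s_0)$.

For a real unit vector $\eta$, extend $H$ by $\eta\eta^T$ to $(s_0,\infty)$. Since
$\eta^TJ\eta=0$, we have $W_s\eta=W_{s_0}\eta$ for $s>s_0$. By de Branges' theorem,
the line spanned by $W_{s_0}(\la)\eta$ determines the extended function $H$. It
then determines $s_0$, the left end of the only maximal interval on which $H$ is
constant. Consequently,
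\begin{equation}\label{det}
\text{the line }\C\,W_{s_0}(\la)\eta\text{ determines }s_0,\ H|_{(0,s_0)},
\text{ and }W_{s_0}.
\end{equation}

(i) By \eqref{det}, $T$ determines $H$ on $(0,s_0)$, and hence $\theta$ modulo
$\pi$. Formula \eqref{theta} gives $|h|$. This gives $x(s)=\int_0^s|h|^{-2}\,ds$
and the length $l$. Outside a finite set, $h(x)$ is now known up to a locally
constant sign. By \eqref{h}, we know $q$, and we know $T_x(0)$ up to sign. The
jumps of $T_x(0)$ give the point interactions up to sign. For those at the
endpoints, we use $T_{-0}(0)=I$ and $T_{l+0}(0)=T(0)$.

(ii) By analyticity, $T(\la)\ell=\tilde T(\la)\tilde\ell$ for all $\la\in\C$. Put
$\ell_0=T(0)\ell=\tilde T(0)\tilde\ell$. Then
$W_{s_0}\ell_0=\tilde W_{\tilde s_0}\ell_0$. If $\ell_0$ is spanned by a real
vector, \eqref{det} gives $W_{s_0}=\tilde W_{\tilde s_0}$. Otherwise, the real
entire matrix function $\tilde W_{\tilde s_0}^{-1}W_{s_0}$ preserves the two
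distinct lines $\ell_0$ and $\overline{\ell_0}$. Its eigenvalues on them are entire
functions of order at most $1/2$ without zeros, so they are constant. Setting
$\la=0$, we again get $W_{s_0}=\tilde W_{\tilde s_0}$. In both cases,
$\tilde T^{-1}T=\tilde T(0)^{-1}T(0)$.

(iii) By (i), the two concatenations are the same link, up to scalar factors in the
interactions. Let $T_x$ refer to this link. Then $T_1=T_{x-0}\,C$ and
$\tilde T_1=T_{\tilde x-0}\,\tilde C$, where $x$ and $\tilde x$ are the lengths of
these links and $C,\tilde C\in\UU$. If $x\ge\tilde x$, then
$\tilde T_1^{-1}T_1=\tilde C^{-1}\bigl(T_{\tilde x-0}^{-1}T_{x-0}\bigr)C$ is a
link. If $x\le\tilde x$, its inverse is a link.
\end{proof}

\end{document}
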